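\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[all]{xy}

\newcommand{\VV}{\mathbb V}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\mem}{\mathsf M}
\newcommand{\mctx}{\Gamma_{\mem}}
\newcommand{\ext}{\mathop{\mathsf{ext}}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\Case}{\mathsf{case}}
\newcommand{\Img}{\mathsf{Im}}
\newcommand{\dto}{\mathrel{\dot\to}}
\newcommand{\dtimes}{\mathbin{\dot\times}}
\newcommand{\ott}{\mathtt{tt}}
\newcommand{\off}{\mathtt{ff}}
\newcommand{\triple}[4]{\vdash_{#1}\{#2\}\,#3\,\{#4\}}
\newcommand{\sSkip}{\mathtt{skip}}
\newcommand{\sDo}[1]{\mathtt{do}\ #1}
\newcommand{\sIf}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
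\newcommand{\sLoop}[2]{\mathtt{loop}\ #1\ \mathtt{do}\ #2}

\begin{document}
\title{Graded Hoare Logic and a Short Proof\\ of its Soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Graded Hoare Logic and a Short Proof of its Soundness}
\institute{}
\maketitle

\begin{abstract}
Graded Hoare Logic (GHL), due to Gaboardi, Katsumata, Orchard and Sato,
annotates Hoare triples with bounds on side effects. Its soundness theorem
says that every derivation denotes a graded morphism whose erasure is the
denotation of the program. The difficult rules are those for conditionals
and loops, where the original proof computes direct images of predicates and
identifies them with explicitly constructed coproducts. We show that neither
object has to be computed. A guard lifts into \emph{any} coproduct of the
preconditions of the branches, and one lemma to this effect handles both
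rules. The proof applies to every GHL structure, faithful or not, and does
not use the axiom that erasure preserves coproducts. We also check that it
assigns to each derivation the same morphism as the original semantics.
\end{abstract}

\section{Introduction}

Many program logics record a quantity alongside each triple, such as a running
time~\cite{nielson}, a probability of failure~\cite{union} or a privacy
loss~\cite{aprhl}. Gaboardi et al.~\cite{ghl} treat such logics as instances
of \emph{Graded Hoare Logic} (GHL), where the quantity is a \emph{grade} taken
from a preordered monoid. Their models have two layers. Programs denote
morphisms of a category $\CC$, derivations denote morphisms of a graded
category $\EE$, and an erasure $q$ leads from $\EE$ to $\CC$. Their main
result~\cite[Theorem~1]{ghl} is that a derivation $D$ of
$\triple m\psi P\phi$ has an interpretation
\[
  \sem D\in\EE(\sem\psi,\sem\phi)(m)
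  \qquad\text{with}\qquad q\sem D=\sem P .
\]

Most of the work lies in defining $\sem D$ for conditionals and loops.
In~\cite{ghl} this takes three lemmas, each proved by chains of inequalities
between predicates. The argument draws on a formula for direct images in
terms of $\exists$ and equality, a Beck--Chevalley calculation, laws for
equality of tuples, and a description of coproducts of predicates as joins of
direct images.

We replace all of this by one use of the Frobenius law for equality and the
universal property of a coproduct that we never construct. The definitions
come from~\cite{ghl}, but we use none of its lemmas or propositions. The only
result we import is the textbook soundness of the assertion logic, together
with its substitution property, on which the original proof also relies.

\paragraph{Outline}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:setting}
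recalls the logic and its models. The proof occupies two sections:
\begin{itemize}
\item Section~\ref{sec:case} lifts case analysis from $\CC$ to $\EE$.
\item Section~\ref{sec:model} deduces soundness, and then confirms that our
  interpretation of derivations is the original one.
\end{itemize}

\section{Overview of the Proof}\label{sec:overview}

A model of GHL relates values $\VV$, computations $\CC$, predicates $\PP$ and
graded computations between predicates $\EE$:
\[
  \xymatrix@C=4em@R=1.8em{
    \PP \ar[r]^{\dot I}\ar[d]_p & \EE \ar[d]^q\\
    \VV \ar[r]^{I} & \CC }
\]
Conditionals and loops both evaluate a guard $e$ to some $k$ and then run the
$k$th branch. For a loop, that branch is the $k$-fold iterate of the body. In
both rules the precondition $\alpha$ is a join of predicates $\alpha_k$, where
$\alpha_k$ implies $e=k$, and each branch is refined by some
$d_k\in\EE(\alpha_k,\beta)(m)$.

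The $d_k$ combine into a morphism out of any coproduct $S$ of the $\alpha_k$,
so what we need is a morphism $\alpha\to S$. The obvious candidate evaluates
$e$ and then applies the corresponding injection. Whether it sends $\alpha$
into $S$ can be checked on each $\alpha_k$ separately, and there it agrees
with the $k$th injection. This argument does not depend on what $S$ is, or
even on which object of $\VV$ it lies above.

\section{Graded Hoare Logic and its Models}\label{sec:setting}

This section contains only background from~\cite{ghl}. We state every axiom
that our arguments use and omit some that they do not. Items marked $\star$
are parameters of a model.

\subsection{The Language and the Logic}

Fix a preordered monoid $(M,\le,1,\cdot)$, a context $\mctx$ of program
variables, and a many-sorted signature with constants
$\ott,\off:\mathtt{bool}$ and $\lceil k\rceil:\mathtt{nat}$ for $k\in\NN$.
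Programs are the well-typed terms of the grammar
\begin{align*}
  P::={}&\sSkip\mid P;P\mid v:=e\mid\sDo c\mid\sDo{v\leftarrow a}\\
   &\mid\sIf ePP\mid\sLoop eP,
\end{align*}
where $c$ and $a$ range over names of commands and procedures. Assertions are
built, over a possibly larger signature, from atomic predicates, equality,
finite conjunction, countable disjunction and $\exists$. Entailment
$\psi\vdash\phi$ is generated by the usual rules and a chosen set of axioms.

Table~\ref{tab:rules} gives the rules of GHL. The primitives are specified by
given sets $C_{\mathsf c}(\psi,m)$ of commands and
$C^s_{\mathsf p}(\psi,m,\phi)$ of procedures of sort $s$. In the latter,
$\phi$ is a formula in a single variable $r:s$ not in $\mctx$.

\begin{table}[t]
\begin{gather*}
  \frac{}{\triple1\psi\sSkip\psi}\qquad
  \frac{\triple m\psi{P_1}{\psi'}\quad\triple n{\psi'}{P_2}\phi}
       {\triple{m\cdot n}\psi{P_1;P_2}\phi}\\[1ex]
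  \frac{}{\triple1{\psi[e/v]}{v:=e}\psi}\qquad
  \frac{\psi'\vdash\psi\quad\triple m\psi P\phi\quad\phi\vdash\phi'\quad m\le n}
       {\triple n{\psi'}P{\phi'}}\\[1ex]
  \frac{c\in C_{\mathsf c}(\psi,m)}{\triple m\psi{\sDo c}\psi}\qquad
  \frac{a\in C^s_{\mathsf p}(\psi,m,\phi)\quad\mctx(v)=s}
       {\triple m\psi{\sDo{v\leftarrow a}}{(\exists v.\,\psi)\wedge\phi[v/r]}}\\[1ex]
  \frac{\triple m{\psi\wedge e=k}{P_k}\phi\ \ (k=\ott,\off)\qquad
        \psi\vdash e=\ott\vee e=\off}
       {\triple m\psi{\sIf e{P_{\ott}}{P_{\off}}}\phi}\\[1ex]
  \frac{\triple m{\psi_{z+1}}P{\psi_z}\ \ (0\le z<N)\qquad
        \psi_N\vdash e=\lceil N\rceil}
       {\triple{m^N}{\psi_N}{\sLoop eP}{\psi_0}}
\end{gather*}
\caption{The rules of GHL}\label{tab:rules}
\end{table}

\subsection{Graded Freyd Categories and the Semantics of Programs}
\label{sec:programs}

An \emph{$M$-graded category} $\CC$ has homsets $\CC(X,Y)(m)$ for $m\in M$,
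identities of grade $1$, and upcasts ${\uparrow}_m^n$ from grade $m$ to grade
$n\ge m$. Composition is associative and unital, and $g\circ f$ has grade
$m\cdot n$ when $f$ and $g$ have grades $m$ and $n$. A family
$j_k\in\CC(X_k,S)(1)$ is a \emph{homogeneous coproduct} if every family
$d_k\in\CC(X_k,Y)(m)$ has a unique \emph{cotuple} $[d_k]_k\in\CC(S,Y)(m)$ with
$[d_k]_k\circ j_l=d_l$ for all $l$.

A \emph{graded Freyd category} $(\VV,\CC,I,*)$, always taken with homogeneous
countable coproducts, has the following structure. The category $\VV$ is
cartesian and has countable coproducts, preserved by each $X\times-$. The
graded category $\CC$ has the same objects. The maps
$I:\VV(X,Y)\to\CC(X,Y)(1)$ preserve identities and composition, and send every
countable coproduct to a homogeneous coproduct. The action
\[
  *:\VV(V,W)\times\CC(X,Y)(m)\to\CC(V\times X,W\times Y)(m)
\]
satisfies $f*Ig=I(f\times g)$. For trivial $M$ we speak of a \emph{Freyd
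category}. We put
\[
  \ext d=(\id*d)\circ I\tup{\id,\id}\quad(d\text{ in }\CC),\qquad
  \gamma_f=\tup{\id,f}\quad(f\text{ in }\VV),
\]
so that $\ext(If)=I\gamma_f$.

By a \emph{guard type} we mean a countable coproduct
$(\kappa_k:1\to K)_{k\in\Lambda}$ in $\VV$. Given $X$, write
$\hat k=\kappa_k\circ{!_X}$ and $\gamma_k=\gamma_{\hat k}$. By distributivity
the maps $\gamma_k:X\to X\times K$ form a coproduct in $\VV$, and so the
$I\gamma_k$ form one in $\CC$. Programs are interpreted using:
\begin{itemize}
\item[$\star$] A Freyd category $(\VV,\CC,I,*)$.
\item[$\star$] An interpretation of the signature in $\VV$, in which
  $\mathtt{bool}$ and $\mathtt{nat}$ with their constants are guard types
  indexed by $\{\ott,\off\}$ and $\NN$. We put $\mem=\sem{\mctx}$.
\item[$\star$] Morphisms $\sem c\in\CC(\mem,1)$ for commands, and
  $\sem a\in\CC(\mem,\sem s)$ for procedures of sort $s$.
\end{itemize}
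For $v:s$ in $\mctx$, let $\pi_v:\mem\to\sem s$ read the component $v$ and let
$\upd_v:\mem\times\sem s\to\mem$ overwrite it. Put
$\sub(v,e)=\upd_v\circ\gamma_{\sem e}$. With cotuples taken along the
$I\gamma_k$, the semantics is
\begin{gather*}
  \sem{\sSkip}=\id,\qquad \sem{P_1;P_2}=\sem{P_2}\circ\sem{P_1},\qquad
  \sem{v:=e}=I\sub(v,e),\\
  \sem{\sDo c}=I\pi_1\circ\ext\sem c,\qquad
  \sem{\sDo{v\leftarrow a}}=I\upd_v\circ\ext\sem a,\\
  \sem{\sIf e{P_{\ott}}{P_{\off}}}
     =[\,\sem{P_k}\,]_{k\in\{\ott,\off\}}\circ I\gamma_{\sem e},\\
  \sem{\sLoop eP}=[\,\sem P^k\,]_{k\in\NN}\circ I\gamma_{\sem e}.
\end{gather*}

\subsection{Assertions and GHL Structures}

Assertions are interpreted using:
\begin{itemize}
\item[$\star$] A fibration $p:\PP\to\VV$ whose fibres $\PP_X$ are distributive
  lattices with finite meets and countable joins, preserved by reindexing.
  Reindexing along $\delta=\tup{\pi_1,\pi_2,\pi_2}:X\times Y\to X\times Y\times Y$
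  and along $\pi_1:X\times Y\to X$ has left adjoints, written $\Eq_{X,Y}$ and
  $\exists_{X,Y}$. They satisfy Beck--Chevalley and the Frobenius laws
  \[
    \Eq_{X,Y}(\delta^*\theta\wedge\xi)=\theta\wedge\Eq_{X,Y}\xi,\qquad
    \exists_{X,Y}(\pi_1^*\theta\wedge\xi)=\theta\wedge\exists_{X,Y}\xi .
  \]
\item[$\star$] An interpretation of the additional sorts, operators and atomic
  predicates that validates the chosen axioms.
\end{itemize}
For $f,g:X\to Y$ put $\Eq(f,g)=\tup{\id,f,g}^*\Eq_{X,Y}\top$. A formula $\psi$
in context $\Gamma$ denotes $\sem\psi\in\PP_{\sem\Gamma}$, where
$\sem{t=t'}=\Eq(\sem t,\sem{t'})$ and $\wedge,\vee,\exists$ denote the
corresponding operations. We use two standard facts~\cite[Chapters 3--4]{jacobs}:
substituting terms into a formula reindexes its denotation along the tuple of
their denotations, and $\psi\vdash\phi$ implies $\sem\psi\le\sem\phi$.

Since the fibres are posets, there is at most one morphism $\alpha\to\beta$
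above a given $f$, and it exists exactly when $\alpha\le f^*\beta$. We write
$f:\alpha\dto\beta$ both for this condition and for the morphism. The finite
products of $\PP$ are $\dot1=\top_1$ and
$\alpha\dtimes\beta=\pi_1^*\alpha\wedge\pi_2^*\beta$, lying above those of
$\VV$. The last part of a model is a \emph{GHL structure}, given by the first
two items below, together with witnesses for the primitives:
\begin{itemize}
\item[$\star$] An $M$-graded Freyd category $(\PP,\EE,\dot I,\circledast)$. In
  particular, $\PP$ has countable coproducts.
\item[$\star$] Maps $q:\EE(\alpha,\beta)(m)\to\CC(p\alpha,p\beta)$ such that
  \begin{equation}\label{eq:q}
  \begin{gathered}
    q\,\id=\id,\qquad q(d'\circ d)=qd'\circ qd,\qquad q({\uparrow}_m^nd)=qd,\\
    q(\dot If)=I(pf),\qquad q(f\circledast d)=pf*qd,
  \end{gathered}
  \end{equation}
  and which are bijective when $\alpha=\bot$ (\emph{ex falso quodlibet}).
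\item[$\star$] For $c\in C_{\mathsf c}(\psi,m)$, a morphism
  $\tup c\in\EE(\sem\psi,\dot1)(m)$ with $q\tup c=\sem c$. For
  $a\in C^s_{\mathsf p}(\psi,m,\phi)$, a morphism
  $\tup a\in\EE(\sem\psi,\sem\phi)(m)$ with $q\tup a=\sem a$.
\end{itemize}

\section{Graded Case Analysis}\label{sec:case}

Let $K$ be a guard type indexed by $\Lambda$, and let $e\in\VV(X,K)$.

\begin{definition}
A \emph{splitting} of $\alpha\in\PP_X$ along $e$ is a family
$(\alpha_k)_{k\in\Lambda}$ in $\PP_X$ such that $\alpha=\bigvee_k\alpha_k$ and
$\alpha_k\le\Eq(e,\hat k)$ for all $k$.
\end{definition}

\begin{lemma}[Guards]\label{lem:guard}
For such a splitting and any $\theta\in\PP_{X\times K}$, we have
$\gamma_e:\alpha\dto\theta$ if and only if $\gamma_k:\alpha_k\dto\theta$ for
all $k$.
\end{lemma}
\begin{proof}
Both $\tup{\pi_1,\pi_2}^*\theta$ and $\tup{\pi_1,\pi_3}^*\theta$ reindex along
$\delta$ to $\theta$. Frobenius with $\xi=\top$ therefore gives
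\[
  \tup{\pi_1,\pi_2}^*\theta\wedge\Eq_{X,K}\top=\Eq_{X,K}\theta
  =\tup{\pi_1,\pi_3}^*\theta\wedge\Eq_{X,K}\top .
\]
Reindexing along $\tup{\id,e,\hat k}$ yields
$\gamma_e^*\theta\wedge\Eq(e,\hat k)=\gamma_k^*\theta\wedge\Eq(e,\hat k)$. So
$\alpha_k\le\gamma_k^*\theta$ is equivalent to $\alpha_k\le\gamma_e^*\theta$,
and the latter holds for all $k$ exactly when $\alpha\le\gamma_e^*\theta$.\qed
\end{proof}

\begin{lemma}[Case analysis]\label{lem:case}
For such a splitting and any $d_k\in\EE(\alpha_k,\beta)(m)$, there is a
morphism $\Case_e(d_k)_k\in\EE(\alpha,\beta)(m)$ whose image under $q$ is
$[qd_k]_k\circ I\gamma_e$.
\end{lemma}
\begin{proof}
Take any coproduct $(j_k:\alpha_k\to S)_k$ in $\PP$. Let $u:X\times K\to pS$
and $d\in\EE(S,\beta)(m)$ be the cotuples determined by
\[
  u\circ\gamma_k=pj_k,\qquad d\circ\dot Ij_k=d_k .
\]
The first equation gives $\gamma_k:\alpha_k\dto u^*S$ for all $k$. By
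Lemma~\ref{lem:guard} we have $\gamma_e:\alpha\dto u^*S$, so we may define
\begin{equation}\label{eq:case}
  \Case_e(d_k)_k=d\circ\dot I(u\circ\gamma_e:\alpha\dto S).
\end{equation}
Its image under $q$ is $qd\circ Iu\circ I\gamma_e$. Finally
$qd\circ Iu=[qd_k]_k$, because
$qd\circ Iu\circ I\gamma_k=q(d\circ\dot Ij_k)=qd_k$ for all $k$.\qed
\end{proof}

\section{Soundness of Graded Hoare Logic}\label{sec:model}

\subsection{Interpretation of Derivations}\label{sec:interp}

We define $\sem D$ by induction on a derivation $D$, and check at the same
time that $q\sem D$ is the denotation of its program. The notation is that of
Table~\ref{tab:rules}.

\paragraph{Rules without guards}
Writing $d,d_1,d_2$ for the interpretations of the premises, we take
$\sem D$ to be:
\[
\begin{array}{l@{\qquad}l}
 \text{skip} & \id_{\sem\psi}\\[2pt]
 \text{sequence} & d_2\circ d_1\\[2pt]
 \text{assignment} & \dot I(\sub(v,e):\sem{\psi[e/v]}\dto\sem\psi)\\[2pt]
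 \text{consequence} & \dot I(\id:\sem\phi\dto\sem{\phi'})\circ{\uparrow}_m^nd
     \circ\dot I(\id:\sem{\psi'}\dto\sem\psi)\\[2pt]
 \text{command} & \dot I(\pi_1:\sem\psi\dtimes\dot1\dto\sem\psi)
     \circ\ext\tup c\\[2pt]
 \text{procedure} & \dot I(\upd_v:\sem\psi\dtimes\sem\phi\dto\sem\chi)
     \circ\ext\tup a
\end{array}
\]
where $\chi=(\exists v.\,\psi)\wedge\phi[v/r]$. The $\PP$-morphism for
assignment exists by substitution, and those for consequence exist by
soundness of entailment. For procedures, work in the context $\mctx,r:s$.
There $\psi\wedge\phi$ denotes $\sem\psi\dtimes\sem\phi$, and it entails
$(\exists v.\,\psi)\wedge\phi=\chi[r/v]$, which denotes $\upd_v^*\sem\chi$.

By~\eqref{eq:q}, erasure preserves identities, composites and $\ext$, removes
upcasts, and sends $\dot I(f:\alpha\dto\beta)$ to $If$. It also sends $\tup c$
and $\tup a$ to $\sem c$ and $\sem a$. With the induction hypothesis, it thus
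turns the consequence clause into $\sem P$, and each of the other five into
the matching clause of Section~\ref{sec:programs}.

\paragraph{Conditionals}
Put $\alpha_k=\sem{\psi\wedge e=k}$ for $k=\ott,\off$. By the side condition
and distributivity of the fibre, this is a splitting of $\sem\psi$ along
$\sem e$. The premises give $d_k\in\EE(\alpha_k,\sem\phi)(m)$ with
$qd_k=\sem{P_k}$. We set $\sem D=\Case_{\sem e}(d_k)_k$, and
Lemma~\ref{lem:case} gives
\[
  q\sem D=[\,\sem{P_k}\,]_k\circ I\gamma_{\sem e}
  =\sem{\sIf e{P_{\ott}}{P_{\off}}}.
\]

\paragraph{Loops}
Put $\alpha_N=\sem{\psi_N}$, and $\alpha_k=\bot$ for $k\ne N$. By the side
condition, this is a splitting of $\sem{\psi_N}$ along $\sem e$. Let $b_z$
interpret the $z$th premise, and define
$d_k\in\EE(\alpha_k,\sem{\psi_0})(m^N)$ by
\[
  d_N=b_0\circ\cdots\circ b_{N-1},\qquad
  d_k=q^{-1}(\sem P^k)\quad(k\ne N).
\]
Here an empty composite is the identity, and $q^{-1}$ is given by ex falso
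quodlibet. Then $qd_k=\sem P^k$ for every $k$. We set
$\sem D=\Case_{\sem e}(d_k)_k$, and Lemma~\ref{lem:case} gives
\[
  q\sem D=[\,\sem P^k\,]_k\circ I\gamma_{\sem e}=\sem{\sLoop eP}.
\]
This completes the induction and proves the theorem.

\begin{theorem}[Soundness]\label{th:sound}
In every model, each derivation $D$ of $\triple m\psi P\phi$ has a
well-defined interpretation $\sem D\in\EE(\sem\psi,\sem\phi)(m)$, and
$q\sem D=\sem P$.
\end{theorem}

\subsection{Agreement with the Original Interpretation}

As $q$ need not be injective, the equation $q\sem D=\sem P$ does not determine
$\sem D$. We therefore check that Theorem~\ref{th:sound} concerns the very
morphisms described in~\cite{ghl}. That description uses direct images:
$f_*\alpha$ is the least $\theta$ with $f:\alpha\dto\theta$, and
$f:\alpha\dto f_*\alpha$ is the opcartesian lifting of $f$.

\begin{proposition}
The interpretation above equals that of~\cite[Section~5.2]{ghl}.
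\end{proposition}
\begin{proof}
Only the clauses for conditionals, loops and procedures are phrased
differently. For the first two, the original clause is
\begin{equation}\label{eq:orig}
  [d_k]_k\circ\dot I(\gamma_e:\alpha\dto(\gamma_e)_*\alpha),
\end{equation}
with our $\alpha_k$ and $d_k$, and with $e$ abbreviating $\sem e$. The cotuple
is taken along injections above the $\gamma_k$. For conditionals these are
described as cartesian liftings, and for loops their codomain is described as
$(\gamma_N)_*\alpha$.

First, \eqref{eq:case} does not depend on the coproduct. If $w:S\to S'$ is the
comparison with another one, then $u'=pw\circ u$ and $d=d'\circ\dot Iw$, so
the two composites agree. Now put $\Img=u^*S$. For any $\theta$ and
$h:X\times K\to p\theta$,
\begin{equation}\label{eq:im}
  h:\Img\dto\theta\iff h\circ\gamma_k:\alpha_k\dto\theta\text{ for all }k .
\end{equation}
From left to right, compose with $\gamma_k:\alpha_k\dto\Img$. From right to
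left, the cotuple $t:S\to\theta$ satisfies $pt\circ u=h$, and we compose it
with $u:\Img\dto S$.

Since the $\gamma_k$ form a coproduct in $\VV$, \eqref{eq:im} says that the
$\gamma_k:\alpha_k\dto\Img$ form one in $\PP$. With $h=\id$ and
Lemma~\ref{lem:guard}, it also says that $\Img=(\gamma_e)_*\alpha$. For this
coproduct the map $u$ is the identity, so \eqref{eq:case}
becomes~\eqref{eq:orig}. The injections are as described, too. For loops,
\eqref{eq:im} reads $\Img=(\gamma_N)_*\alpha$. For conditionals, let
$\theta=\sem{\psi\wedge e=y}$ in the context $\mctx,y:\mathtt{bool}$. Then
$\gamma_e^*\theta=\alpha$, so $\Img\le\theta$, and hence
$\alpha_k\le\gamma_k^*\Img\le\gamma_k^*\theta=\alpha_k$. Thus the injections
are cartesian.

For procedures, the original clause uses the opcartesian lifting of $\upd_v$.
So we must show $\sem\chi=(\upd_v)_*(\sem\psi\dtimes\sem\phi)$. Reindex along
the involution $\tup{\upd_v,\pi_v\circ\pi_1}$, which exchanges $v$ and $r$,
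and then use the adjunction and Frobenius law for $\exists$:
\begin{align*}
  \sem\psi\dtimes\sem\phi\le\upd_v^*\theta
  &\iff\upd_v^*\sem\psi\wedge\pi_1^*\pi_v^*\sem\phi\le\pi_1^*\theta\\
  &\iff\exists_{\mem,\sem s}(\upd_v^*\sem\psi)\wedge\pi_v^*\sem\phi\le\theta .
\end{align*}
The left side of the last inequality is $\sem\chi$.\qed
\end{proof}

\section{Related Work}

The logic, its models and Theorem~\ref{th:sound} are due to Gaboardi et
al.~\cite{ghl}, whose proof is the closest to ours and the only other one we
know for arbitrary GHL structures. We keep their clauses for the rules without
guards, their use of homogeneous cotuples, and their device of filling the
impossible branches of a loop by ex falso quodlibet. Our contribution is to
lift the guard into an unspecified coproduct, which removes the need for their
three lemmas and the facts supporting them.

The ingredients are classical. Deriving replacement of equals from Frobenius,
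as in Lemma~\ref{lem:guard}, goes back to Lawvere's treatment of
equality~\cite{lawvere}; see Jacobs~\cite[Section~3.4]{jacobs}. A form of
replacement is also used in~\cite{ghl}. Melli\`es and Zeilberger read functors
as refinement systems, and \eqref{eq:im} is the defining property of their
\emph{weighted unions}~\cite{mz}. The morphism $\alpha\to S$
in~\eqref{eq:case} is analogous to the \emph{decisions} $X\to X+X$ used by
Cockett and Lack~\cite{cl}. Kura~\cite{kura}, following
Hermida~\cite{hermida}, lifts coproducts to refinement types as joins of
direct images, which is the construction that we avoid.

Several later works prove soundness in other settings. Bonchi et
al.~\cite{bonchi} derive program logics from order-enriched distributive
monoidal categories. Kura et al.~\cite{dependent} model value-dependent grades
by indexed graded monads. Casey et al.~\cite{casey} prove operationally that
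grades bound traces in type theories with a graded monad. These results
concern different calculi and classes of models.

\section{Conclusion}

Soundness of GHL follows from one lemma on case analysis and a direct
induction. The proof of Theorem~\ref{th:sound} constructs no direct image and
no coproduct of predicates, and it meets Beck--Chevalley only through
substitution in the assertion logic. It uses neither the axiom that $q$
preserves homogeneous coproducts nor the distributivity of coproducts in $\PP$
and $\EE$, so these need not be verified to obtain soundness in a new model.

\paragraph{Future work}
Lemma~\ref{lem:case} asks for a common grade on all branches. It would be
interesting to find a version in which the grade depends on the value of the
guard, in the spirit of~\cite{dependent}.

\end{document}
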